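\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Nm}{N_{\min}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf GRAVITATIONAL PHASES WITHOUT CURVATURE:\\
THEIR FULL RANGE IN STATIC SPACETIMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
How large a phase can gravity induce in a quantum clock that sits where the
Riemann tensor vanishes? I answer this for static, asymptotically flat
spacetimes obeying the strong energy condition, with no assumption of spatial
symmetry or of weak fields. A flat cavity of volume $4\pi R_V^3/3$, whose clocks
run at $N_0$ times the rate at infinity, can exist in a spacetime of mass $M$ if
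and only if $N_0^{1/3}(1-N_0^2)<2GM/c^2R_V$. The spherical shell is not
optimal. For $GM/c^2R_V$ below about $0.31$ the allowed redshifts form two
branches separated by a gap. One is nearly Newtonian and the other is
unbounded. A weakly gravitating cavity that is a round ball can lie only on the
first, however the matter around it is arranged.
\end{quote}

\section*{Preamble}

Take two identical clocks. Leave one far from all matter, and lower the other
into an empty chamber in which spacetime is exactly flat. Wait, and bring it
back. It is late, although no experiment confined to the chamber could have
predicted by how much. Suppose now that we are told the volume of the chamber
and the total mass of everything around it, and nothing else. This paper
determines what can then be said about the delay.

\section{Introduction}

Ahluwalia \cite{A02,A98} considered a flavor-oscillation clock, that is, a
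superposition of mass eigenstates, inside a spherical distribution of mass $M$
and radius $R$. He observed that the eigenstates acquire gravitationally induced
relative phases although the curvature around them is zero. He estimated the
effect from the Newtonian potential $-GM/c^2R$, which is about $-10^{-4}$ for the
mass and distance of the Great Attractor. Knox \cite{Knox} showed that the effect
is common to all clocks and follows from general relativity, and I adopt that
reading. It is related to the gravitational Aharonov--Bohm effect
\cite{Hoh,Over}.

The exact results on its size that I know of start from spherical symmetry. A
thin shell gives the clock rate $(1-2GM/c^2R)^{1/2}$ \cite{Israel}. Recent work
computes the rate inside elastic shells, with slow rotation as a perturbation
\cite{Le}, and inside smooth anisotropic walls \cite{BAV}. The sharp
Buchdahl-type bounds on surface redshifts \cite{And,KS} are also spherical.
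Without symmetry, the strong energy condition is known to fix the sign of the
redshift \cite{BGS}. It also yields a Penrose-type inequality \cite{Harvie}, and
its null part yields a weighted isoperimetric inequality, due to Borghini and
Fogagnolo \cite{BF}, on which I build. These works do not say which redshifts a
flat region of given size can have.

So I ask: {\em How large can a curvature-free phase be?} Section~2 states the
answer as a necessary and sufficient condition. Sections~3 and~4 prove its two
halves, and Section~5 collects the consequences. From here on $G=c=1$.

\section{The flat cavity: setting and answer}

Consider a smooth static spacetime $\mathbb{R}\times X$ with metric
\begin{equation}
ds^2=-N^2dt^2+g,\qquad N>0 .
\end{equation}
Here $(X,g)$ is a complete connected 3-manifold. Outside a compact set it is the
exterior of a ball in $\mathbb{R}^3$, where
\begin{equation}
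g_{ij}=\delta_{ij}+O(r^{-1}),\qquad N=1-\frac Mr+O(r^{-1-\alpha}),\qquad
M,\alpha>0 ,
\end{equation}
and these expansions may be differentiated twice. Thus $M$ is the Komar mass. In
all the examples below it is also the ADM mass. Black holes are added in
Section~5.

In terms of the density and the principal pressures, the strong energy condition
(SEC) is $\rho+p_i\ge0$ together with $\rho+\sum p_i\ge0$. The weak condition
(WEC) is $\rho\ge0$ together with $\rho+p_i\ge0$. The dominant condition (DEC)
is $\rho\ge|p_i|$. I call the spacetime {\em admissible} if it obeys the SEC.
Einstein's equations then give
\begin{equation}\label{sec}
R_{\mu\nu}k^\mu k^\nu\ge0\ \ \mbox{for null }k,\qquad
\Delta N=4\pi N\Big(\rho+\sum p_i\Big)\ge0 .
\end{equation}
By the strong maximum principle, $0<\Nm\le N<1$.

A {\em cavity} is a bounded connected open set $U\subset X$ on which $N$ is a
constant $N_0$ and the spacetime Riemann tensor vanishes. Its shape and topology
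are arbitrary. A clock at rest in $U$ feels neither force nor tide. An
eigenstate of mass $m_i$ accumulates a phase equal to $m_i/\hbar$ times its
proper time \cite{Stod}. After a time $T$ at infinity, the relative phase of two
eigenstates therefore lags behind that of a distant twin by
\begin{equation}\label{phase}
\delta\varphi=\frac{(m_2-m_1)T}{\hbar}\,(1-N_0).
\end{equation}
To find the range of $\delta\varphi$ is to find the range of $N_0$.

\head{Theorem.} {\em Let $M>0$, $V=4\pi R_V^3/3>0$ and $0<N_0<1$. There is an
admissible spacetime of mass $M$ containing a cavity of volume $V$ and lapse
$N_0$ if and only if}
\begin{equation}\label{main}
N_0^{1/3}\,(1-N_0^2)<\frac{2M}{R_V}.
\end{equation}
{\em When (\ref{main}) holds, the spacetime can be chosen to have
$X=\mathbb{R}^3$, to be Schwarzschild outside a bounded set, and to obey the WEC
as well.}

\medskip
An equivalent form of (\ref{main}) is
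\begin{equation}\label{vol}
V<\frac1{N_0}\,\frac{4\pi R_0^3}{3},\qquad R_0=\frac{2M}{1-N_0^2}.
\end{equation}
A thin shell of mass $M$ and interior lapse $N_0$ has radius $R_0$. The optimum
exceeds its volume by exactly the redshift factor $1/N_0$.

\section{Why no cavity can do better: focusing, isoperimetry, and flux}

Let $\tilde g=g/N^2$ be the optical metric, $d$ its distance function, and
$d\tilde V=N^{-3}dV$ its volume element. On functions independent of $t$ the wave
operator is $\cL f=N^{-1}{\rm div}(N\nabla f)$. Operators without a tilde refer
to $g$.

\head{Lemma 1.} {\em Let $x\ne y$, with $x$ outside the optical cut locus of
$y$. Let $J$ be the Jacobian of $\widetilde{\exp}_x$ at the minimizing vector
that reaches $y$. Then}
\begin{equation}\label{focus}
\cL\,d(\cdot,y)\big|_x\le\frac{2}{\Nm^2\,d(x,y)},\qquad
J\le\frac{1}{N(x)^2N(y)^2}.
\end{equation}

\pf Light rays project to optical geodesics. For unit Killing energy, the affine
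parameter $\lambda$ is the integral of $N^2$ with respect to optical length.
Hence $\Nm^2d\le\lambda\le d$. On a light cone with vertex over a point $v$, let
$\mathcal A$ be the cross-sectional area per unit initial solid angle.
Raychaudhuri's equation and (\ref{sec}) make $\sqrt{\mathcal A}$ a concave
function of $\lambda$. It starts at $0$ with slope $1/N(v)$. So the expansion is
at most $2/\lambda$, and $\mathcal A\le\lambda^2/N(v)^2$.

For $v=y$ the generators are the gradient of $d(\cdot,y)-t$, and their expansion
is $\cL d$. This gives the first inequality. For $v=x$ we have
$J=\mathcal A/(N(y)^2d^2)$, which gives the second. \qed

The next lemma is the horizonless case of the inequality of \cite{BF}. I include
a proof so that the Theorem does not depend on that preprint. It adapts the
Alexandrov--Bakelman--Pucci argument of Cabr\'e \cite{Cabre} and Brendle
\cite{Brendle}, a route proposed in \cite{BF}.

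\head{Lemma 2.} {\em If $\Omega\subset X$ is bounded and open, with smooth
boundary of area $A$, and $W=\int_\Omega N\,dV$, then $A^3\ge36\pi W^2$.}

\pf Since $W\mapsto W^{2/3}$ is subadditive, we may take $\Omega$ connected.
Solve the Neumann problem
\begin{equation}
\cL u=A/W\ \mbox{ in }\Omega,\qquad N\partial_\nu u=1\ \mbox{ on }\partial\Omega .
\end{equation}
Its compatibility condition holds by the definitions of $A$ and $W$. For large
$L$, let $Y_L$ be the set of $y$ with $d(x,y)<L$ for all $x\in\overline\Omega$.
For $y\in Y_L$ put
\[
f_y=u+\frac{d(\cdot,y)^2}{2L}.
\]
As one moves normally inward from $\partial\Omega$ at unit optical speed, $u$
falls at rate $1$ and the second term grows at a rate less than $1$. So $f_y$
takes its minimum over $\overline\Omega$ at an interior point $x$.

There $d(\cdot,y)^2$ is touched from below by a smooth function. This cannot
happen on the cut locus of $y$, where the symmetric second difference quotients
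of $d^2$ are unbounded below \cite[Prop.~2.5]{CMS}. Thus $f_y$ is smooth near
$x$, and
\[
y=\Psi(x):=\widetilde{\exp}_x\big(L\tilde\nabla u(x)\big),\qquad
{\rm Hess}\,f_y\ge0 .
\]
The Hessian at a critical point does not depend on the connection.

Let $\Gamma$ be the set of all such minimum points, so that $\Psi(\Gamma)=Y_L$.
Differentiating the critical-point equation shows that on $\Gamma$ the
differential of $\Psi$ is $L\,{\rm Hess}\,f_y$, with an index raised by $\tilde
g$, followed by the differential of $\widetilde{\exp}_x$. The Jacobian of $\Psi$
with respect to $d\tilde V$ is therefore $JL^3N(x)^6\det_g{\rm Hess}\,f_y$.

At the critical point the $g$-trace of the Hessian equals $\cL f_y$. By
Lemma~1,
\[
\cL f_y=\frac AW+\frac{N^{-2}+d\,\cL d}{L}\le\frac AW+\frac{3}{\Nm^2L}.
\]
(The resulting bounds on $\cL f_y$ and $J$ also hold if $x=y$.) Now use the area
formula, the bound on $J$, and the inequality of arithmetic and geometric means:
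\begin{equation}
\int_{Y_L}N^2\,d\tilde V\le L^3\int_\Gamma N\,{\det}_g{\rm Hess}\,f_y\;dV
\le L^3\left(\frac{A}{3W}+\frac1{\Nm^2L}\right)^3W .
\end{equation}
By asymptotic flatness the left side is $(4\pi/3)L^3(1+o(1))$. Divide by $L^3$
and let $L\to\infty$. \qed

The second half of (\ref{sec}) now enters, through a level-set argument of
Talenti's type \cite{Talenti}.

\head{Proposition 3.} {\em In every admissible spacetime, and for $0<\tau<1$,}
\begin{equation}\label{level}
W(\tau):=\int_{\{N\le\tau\}}N\,dV\;\le\;
\frac{4\pi}{3}\left(\frac{2M}{1-\tau^2}\right)^3 .
\end{equation}

\pf For $\Nm<\tau<1$ write $W=4\pi s^3/3$. The function $s(\tau)$ is positive
and nondecreasing, and it tends to infinity as $\tau\to1$. Almost every $\tau$
is a regular value of $N$. At such a value, let $A$ be the area of $\{N=\tau\}$.
The coarea formula and the divergence theorem give
\begin{equation}\label{flux}
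W'=\tau\oint\frac{dA}{|\nabla N|},\qquad
Q:=\oint|\nabla N|\,dA=4\pi M-\int_{\{N>\tau\}}\Delta N\,dV\le4\pi M .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
4\pi s^2s'=W'\ge\frac{\tau A^2}{Q}.
\end{equation}
Lemma 2 says $A\ge4\pi s^2$, and so $s'/s^2\ge4\pi\tau/Q\ge\tau/M$. The increment
of the nondecreasing function $-1/s$ is at least the integral of its derivative.
Hence
\begin{equation}\label{chain}
\frac1{s(\tau)}\ge\int_\tau^1\frac{4\pi\tau'}{Q(\tau')}\,d\tau'
\ge\frac{1-\tau^2}{2M}.
\end{equation}
The case $\tau=\Nm$ follows by taking the limit from the right, and smaller
$\tau$ give $W=0$. \qed

For a cavity $N_0V\le W(N_0)$, which is (\ref{vol}) except for strictness.
Suppose that equality held. Then the open set $\{N<N_0\}$ would have zero
volume, and so be empty. Equality in (\ref{chain}) would force $Q=4\pi M$ for
almost every $\tau>N_0$. By (\ref{flux}), $\Delta N$ would vanish on $\{N>N_0\}$
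and hence on its closure. On the remaining open set $N\equiv N_0$. So
$\Delta N\equiv0$ and $M=0$, a contradiction. This proves that (\ref{main}) is
necessary.

\section{Reaching the bound: a cavity threaded by strings}

Flatness was not used in Section 3, so one might expect flat regions to fall
short of the bound. They do not. The cone
\begin{equation}\label{cone}
g=\frac{dr^2}{k^2}+r^2d\Omega^2,\qquad 0<k<1,
\end{equation}
has volume $4\pi R^3/3k$ inside $r=R$. With constant $N$ it describes a cloud of
radial strings \cite{Let}. Such clouds have been matched to exterior fields
before \cite{GR,Del}, including with a large constant interior redshift
\cite{KM}. Configurations of finitely many radial strings appear in \cite{FFP}.
The cone itself is nowhere flat. I first gather its curvature into a set of small
volume, keeping the metric smooth and its outer part exactly round. I then close
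it off with a wall.

\head{Lemma 4.} {\em Let $0<k<1$, $R>0$ and $0<V<4\pi R^3/3k$. There is a smooth
metric on $\mathbb{R}^3$ with nonnegative sectional curvature which equals
(\ref{cone}) on a neighborhood of $\{r\ge R\}$, and which is flat on a connected
open subset of $\{r<R\}$ of volume $V$.}

\pf The cone is the graph of $ar$ in $\mathbb{R}^4$, where $r=|x|$ and
$1+a^2=k^{-2}$. Choose $0<a'<a$ and $R_1<R_2<R_3<R$. For distinct unit vectors
$n_1,\dots,n_q$ put
\[
\ell_j(x)=a'\,n_j\cdot x+(a-a')R_2,\qquad \ell_0(x)=ar .
\]
On $r\ge R_3$, the function $\ell_0$ exceeds all the others by a fixed positive
amount. If the $n_j$ are dense enough on the sphere, then on $r\le R_1$ the
function $\max_{j\ge1}\ell_j$ exceeds $\ell_0$ by a fixed positive amount.

Let $\theta$ be a smooth even probability density supported in $[-1,1]$. Form the
regularized maximum \cite{Dem}
\begin{equation}
f(x)=\int\max_{0\le j\le q}\big(\ell_j(x)+\varepsilon\xi_j\big)
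\prod_{j=0}^q\theta(\xi_j)\,d\xi_j .
\end{equation}
This is an average of convex functions, so it is convex. It is a smooth function
of the $q+1$ values $\ell_j$, and any value lying more than $2\varepsilon$ below
the largest drops out of it. For small $\varepsilon$, then, $f=ar$ on $r\ge R_3$,
and $\ell_0$ drops out on $r\le R_1$. In particular $f$ is smooth everywhere. By
the Gauss equation, its graph has nonnegative sectional curvature.

No three points of a sphere are collinear. So the set $Z$ on which some three of
$\ell_1,\dots,\ell_q$ agree is a finite union of lines, and
$\{r<R_1\}\setminus Z$ is connected. Choose a connected open set $U$, with
compact closure in $\{r<R_1\}\setminus Z$, that fills as much of it as we like.
On $\overline U$ the third largest $\ell_j$ lies a fixed amount below the
largest. For small $\varepsilon$, near each point of $U$ we therefore have
\[
f=\ell_i+\psi(\ell_j-\ell_i)
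\]
for some $i,j\ge1$ and some smooth function $\psi$ of one variable. The Hessian
of $f$ has rank at most one there, and the Gauss equation makes the graph flat
over $U$.

Finally, $|\nabla f|=a'$ wherever only one $\ell_j$ contributes. As
$\varepsilon\to0$ such points exhaust $U$ up to measure zero. The volume of the
graph over $U$ can thus be brought arbitrarily close to
$(1+a'^2)^{1/2}\,4\pi R_1^3/3$. Taking $a'$ near $a$ and $R_1$ near $R$ makes it
exceed $V$. Shrink $U$ until its volume is $V$. \qed

Give this core the constant lapse $N_0$. The spacetime is a product, so $U$ is a
cavity. In a frame of principal directions of the graph, let $K_{ij}\ge0$ be the
sectional curvatures. Then
\begin{equation}
8\pi\rho=K_{12}+K_{13}+K_{23},\qquad 8\pi p_1=-K_{23},\quad\mbox{and cyclically}.
\end{equation}
The core obeys the SEC, the WEC and the DEC.

For the wall and the exterior, write
\begin{equation}
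ds^2=-N^2dt^2+\frac{dr^2}{h^2N^2}+r^2d\Omega^2,\qquad \mu=r^2hNN',
\end{equation}
where the prime is now $d/dr$. Einstein's equations read
\begin{equation}\label{stress}
8\pi\rho=C+2E,\qquad 8\pi p_r=-C,\qquad 8\pi p_t=B-E,
\end{equation}
with
\begin{equation}
B=\frac{h\mu'}{r^2},\qquad C=\frac{1-h^2N^2}{r^2}-\frac{2h\mu}{r^3},\qquad
E=-\frac{hh'N^2}{r}.
\end{equation}
If $B$, $E$ and $C+E$ are nonnegative, then the SEC and the WEC hold. If also
$B\le C+3E$, then so does the DEC.

\head{Lemma 5.} {\em Let $M>0$ and $0<N_0<k<1$. For radii $R$ arbitrarily close
to $R_0$, the cone (\ref{cone}) with lapse $N_0$ can be continued smoothly beyond
$r=R$ to a Schwarzschild exterior of mass $M$, so that the SEC and the WEC hold.
The DEC can be met too if $k>(1+5N_0^2)/6N_0$.}

\pf Take a smooth function $\beta$ that equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$, has $\beta'>0$ on $(0,1)$, and is concave near $1$. With
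$h_0=k/N_0>1$ and $\chi(r)=\beta((r-R)/\delta)$, set
\begin{equation}
\mu=M\chi,\qquad h=1+(h_0-1)(1-\chi),\qquad
N^2=1-\int_r^\infty\frac{2\mu}{h\,r'^2}\,dr' .
\end{equation}
For $r\ge R+\delta$ this is Schwarzschild. For $r\le R$ the integral is a
constant lying between $2M/(R+\delta)$ and $2M/R$. By continuity, some
$R\in[R_0-\delta,R_0]$ makes it equal to $1-N_0^2$. With this $R$ the interior
is the required cone.

In the wall $R<r<R+\delta$, the quantities $B=hM\chi'/r^2$ and
$E=(h_0-1)hN^2\chi'/r$ are positive. As $\delta\to0$ we have, uniformly,
\begin{equation}\label{ratio}
\frac BE=\frac{M}{(h_0-1)\,rN^2}\longrightarrow\frac{1-N_0^2}{2(h_0-1)N_0^2}.
\end{equation}
It remains to control $C$. Below, $c_1,c_2,c_3$ are positive constants
independent of $\delta$. Direct differentiation gives
\[
(r^2C)'=-2hh'N^2-\frac{2(h\mu)'}{r},\qquad\mbox{so that}\qquad
|(r^2C)'|\le c_1\chi' .
\]
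Now $r^2C$ equals $1-k^2$ at $r=R$ and vanishes at $r=R+\delta$. Therefore
\[
r^2C\ge1-k^2-c_1\chi,\qquad r^2C\ge-c_1(1-\chi).
\]
By the first inequality, $C$ can be negative only where $\chi>(1-k^2)/c_1$. In
that range the properties of $\beta$ give $1-\beta\le c_2\beta'$, that is,
$1-\chi\le c_2\delta\chi'$. The second inequality then gives $C\ge-c_3\delta E$
throughout the wall.

So $C+E\ge0$ for small $\delta$. Moreover $B\le C+3E$ for small $\delta$ if the
limit in (\ref{ratio}) is less than $3$. That is the stated condition on $k$.
\qed

Now suppose that (\ref{vol}) holds. Choose $k\in(N_0,1)$ close enough to $N_0$,
and then $R$ close enough to $R_0$, that $V<4\pi R^3/3k$. Lemmas 4 and 5 fit
together smoothly and give the required spacetime. This completes the proof of
the Theorem.

\section{Consequences: the redshift gap, round cavities, black holes, and the
energy conditions}

Write $\kappa=M/R_V$ for the compactness of the cavity.

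\head{1.} {\em The allowed redshifts have a gap.} The left side of (\ref{main})
vanishes at $N_0=0$ and at $N_0=1$, and has a single maximum, at $N_0^2=1/7$.
Put
\begin{equation}
\kappa_*=\tfrac37\,7^{-1/6}\approx0.310 .
\end{equation}
If $\kappa>\kappa_*$, every $N_0\in(0,1)$ occurs. If $\kappa\le\kappa_*$, the
values that occur are exactly $(0,N_-)\cup(N_+,1)$, where $N_\pm$ are the roots
of $N^{1/3}(1-N^2)=2\kappa$. For small $\kappa$,
\begin{equation}\label{roots}
1-N_+=\kappa+\tfrac56\kappa^2+O(\kappa^3),\qquad N_-=8\kappa^3+O(\kappa^9).
\end{equation}
The thin shell has $1-N_0=\kappa+\frac12\kappa^2+O(\kappa^3)$. So the near branch
goes beyond the shell at second order. The far branch has no Newtonian
counterpart. For $\kappa=10^{-4}$, the redshift factor $1/N_0$ is either below
about $1.0001$ or above about $1.25\times10^{11}$.

\head{2.} {\em To beat the shell one must break spherical symmetry.} Take a
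spherically symmetric admissible spacetime with $X=\mathbb{R}^3$, and let a dot
denote the derivative with respect to proper distance from the center. The
condition $\rho+p_r\ge0$ says that $\dot r/N$ is nonincreasing. Its limit is $1$,
so $\dot r\ge N$. The condition $\Delta N\ge0$ says that $r^2\dot N$ is
nondecreasing from $0$ to $M$.

In a cavity $\dot N=0$ and $\dot r=1$. The two monotonicity statements force the
same values at all smaller radii. The cavity thus lies in a central flat ball of
some radius $b\ge R_V$. Integrating $2N\dot N\le2M\dot r/r^2$ outward from $b$
gives
\begin{equation}\label{sph}
1-N_0^2\le\frac{2M}{b}\le2\kappa .
\end{equation}
The thin shell attains this bound.

\head{3.} {\em A weakly gravitating round cavity lies on the near branch,
whatever surrounds it.} Let a cavity in any admissible spacetime have volume $V$
and intrinsic diameter $D$. I claim that
\begin{equation}\label{diam}
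1-N_0^2\le\frac{8M}{3\sigma},\qquad\mbox{where}\quad 4\pi\sigma^2=\frac VD .
\end{equation}

\pf The first step resembles the Calabi--Yau proof of linear volume growth
\cite{Yau}. Let $\tau\in(N_0,1)$ be a regular value, and let $\Omega=\{N<\tau\}$
have boundary area $A$. Let $d$ be the optical distance from a remote point $y$.
On $U$ the values of $d$ lie in an interval of length $D/N_0$. Let $F(d)$ equal
$1$ below that interval and $0$ above it, and be linear on it.

The field $Y=-N\nabla d$ has unit length almost everywhere. Since $d$ is locally
semiconcave, the first inequality of (\ref{focus}) holds across the cut locus in
the sense of measures. So ${\rm div}\,Y\ge-\epsilon$ on $\Omega$, with
$\epsilon\to0$ as $y\to\infty$. It follows that
\[
{\rm div}(FY)\ge\frac{|F'|}{N}-\epsilon ,
\]
and the term $|F'|/N$ equals $1/D$ almost everywhere on $U$. Integrate against
cut-offs approximating the indicator function of $\Omega$, use $|FY|\le1$, and
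let $y\to\infty$. The result is $A\ge V/D=4\pi\sigma^2$.

Together with Lemma 2 this gives $A\ge4\pi\max(s,\sigma)^2$. Insert it in
(\ref{cs}), use $Q\le4\pi M$, and integrate from $N_0$ to $1$:
\[
\frac{1-N_0^2}{2M}\le\int_0^\infty\frac{s^2\,ds}{\max(s,\sigma)^4}
=\frac4{3\sigma}.
\]
\qed

If the cavity is isometric to a Euclidean ball, then $\sigma=R_V/\sqrt6$. For
$\kappa\le1/8$, (\ref{diam}) gives $1-N_0^2\le\sqrt6/3<6/7$. Thus $N_0^2>1/7$,
and the Theorem forces $N_0>N_+$. By (\ref{phase}) and (\ref{roots}),
\begin{equation}\label{round}
0<\frac{\hbar\,\delta\varphi}{(m_2-m_1)T}<1-N_+
=\kappa+\tfrac56\kappa^2+O(\kappa^3).
\end{equation}
The estimate of \cite{A02} is therefore, to leading order, the largest phase that
any admissible arrangement of the mass can induce in such a cavity. At
$\kappa=10^{-4}$ it can be exceeded by less than one part in $10^4$.

\head{4.} {\em Black holes do not help.} Let $X$ have a compact minimal boundary
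of total area $4\pi r_H^2$, on which $N=0$ and $\nabla N\ne0$. Here I rely on the
full inequality of \cite{BF}. It states that, with one asymptotically flat end
and the null condition in (\ref{sec}), every bounded domain with smooth boundary
$\partial X\sqcup\Sigma$ satisfies
\[
|\Sigma|^{3/2}-|\partial X|^{3/2}\ge3\sqrt{4\pi}\int N\,dV .
\]
It applies to a disconnected sublevel set once the components are joined by thin
tubes. Define $s$ by $s^3=r_H^3+3W/4\pi$. Then $A\ge4\pi s^2$ again, and the
proof of Proposition~3 gives
\begin{equation}\label{bh}
\int_{\{N\le\tau\}}N\,dV+\frac{4\pi}{3}r_H^3\le
\frac{4\pi}3\left(\frac{2M}{1-\tau^2}\right)^3 .
\end{equation}
Schwarzschild gives equality for every $\tau$. The limit $\tau\to0$ is the static
Penrose inequality $r_H\le2M$ (compare \cite{Harvie}). At $\tau=N_0$ we recover
(\ref{main}), so the Theorem is unchanged when such horizons are allowed.

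\head{5.} {\em The shell can be beaten, and the far branch reached, within the
DEC.} For $1/5<N_0<1$ the number $(1+5N_0^2)/6N_0$ is less than $1$. Lemmas 4
and 5 then give cavities obeying both the SEC and the DEC whose volume approaches
$6N_0/(1+5N_0^2)>1$ times that of the shell.

For arbitrary $N_0$, take $h\equiv1$ and $N^2=1-2m(r)/r$, with $\chi$ as in
Lemma~5 and
\begin{equation}
m(0)=0,\qquad m'(r)=\frac{1-N_0^2}{2}
\exp\left(-2\int_0^r\frac{\chi(r')}{r'}\,dr'\right).
\end{equation}
Then $E=0$, $C=2m'/r^2$ and $B=\chi C$, so the SEC and the DEC hold. Also
$\mu'\ge0$, so $N\ge N_0$. The region $r\le R$ is the cone with $k=N_0$, into
which Lemma~4 inserts a cavity. The region $r\ge R+\delta$ is
Reissner--Nordstr\"om, and its mass $m(\infty)$ tends to $(1-N_0^2)R$ as
$\delta\to0$. After rescaling to mass $M$, the radius $R$ tends to $R_0/2$.
Hence the condition
\begin{equation}\label{dec}
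N_0^{1/3}(1-N_0^2)<\kappa
\end{equation}
is sufficient even when the DEC is imposed in addition. It differs from the
necessary condition (\ref{main}) only by a factor of two.

\head{6.} {\em The DEC cannot replace the SEC, even in weak fields.} Surround a
flat unit ball with spherical matter having
\[
4\pi r^2p_r=\varepsilon P,\qquad 4\pi r^2\rho=\varepsilon e,\qquad
e=P+\tfrac12(1+\eta)\,r|P'| ,
\]
where $\eta>0$ is small. Here $P\ge0$ is smooth and supported in $[1,5/4]$. It
rises monotonically to $1$ in a thin layer at the inner end, and falls
monotonically in a thin layer at the outer end. The equation of hydrostatic
equilibrium gives $4\pi r^2p_t=\varepsilon rP'/2+O(\varepsilon^2)\,e$. So the DEC
holds for small $\varepsilon$. The remaining field equations give
\[
M=\varepsilon\int e\,dr,\qquad
1-N_0=\varepsilon\int\frac{e+P}{r}\,dr+O(\varepsilon^2).
\]
Let $\varepsilon\to0$, and then let $\eta$ and the thickness of the layers tend
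to zero. We obtain
\begin{equation}
\frac{1-N_0}{\kappa}\longrightarrow\frac{1+2\ln(5/4)}{11/8}>1.05 .
\end{equation}
These cavities lie inside the gap of item 1. Their outer layer is under a tension
that violates the SEC.

\medskip
Table 1 summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}\hline
Configurations & Condition on the clock rate & Status\\ \hline\hline
Newtonian shell \cite{A02} & $1-N_0\approx\kappa$ & estimate\\ \hline
Spherical, SEC & $1-N_0^2\le2\kappa$ & necessary; thin shell saturates\\ \hline
No symmetry, SEC & $N_0^{1/3}(1-N_0^2)<2\kappa$ & necessary and sufficient\\ \hline
Ball, SEC, $\kappa\le1/8$ & $N_0>N_+$ & necessary; sharp to first order\\ \hline
No symmetry, SEC and DEC & $N_0^{1/3}(1-N_0^2)<\kappa$ & sufficient\\ \hline
\end{tabular}
\caption{Clock rates in a static flat cavity, with $\kappa=GM/c^2R_V$.}
\end{table}

\section{Concluding remarks: How large can a curvature-free phase be?}

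The curvature inside a cavity says nothing about the rate of its clocks relative
to infinity. The total mass and the volume of the cavity say a good deal. For
static matter obeying the strong energy condition, the possible rates are
precisely those satisfying (\ref{main}). In a weakly gravitating round cavity the
Newtonian potential is the limit, up to the correction in (\ref{round}). If the
cavity may be threaded by strings, the clock can be brought arbitrarily close to
a standstill at any compactness.

These statements have limits. The examples are smooth solutions of Einstein's
equations with stress tensors obeying the stated conditions. I supply no
microscopic model for them and make no claim about their stability. The walls
that approach equality in (\ref{main}) violate the DEC, and I have not found the
optimal bound when both conditions are imposed. Nor have I decided whether the
coefficient $5/6$ in (\ref{round}) can be lowered to the shell's $1/2$ for round
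cavities. Rotation and a cosmological constant are outside the argument, so the
Great Attractor serves here, as in \cite{A02}, only as a thought experiment.
Whether (\ref{level}) survives in stationary spacetimes is the natural next
question.

\end{document}
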